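\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\OO}{\mathcal O}
\newcommand{\calA}{\mathscr A}
\newcommand{\calE}{\mathscr E}
\newcommand{\calG}{\mathscr G}
\newcommand{\calK}{\mathscr K}
\newcommand{\calM}{\mathscr M}
\newcommand{\calN}{\mathscr N}
\newcommand{\calQ}{\mathscr Q}
\DeclareMathOperator{\rank}{rank}
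\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}

\title[Polynomial Compositions in Linear Degree]
{Linear Independence of Polynomial Compositions in Linear Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G05, 14J70, 11B37, 68T07}
\keywords{Linear independence, rational curves, linear recurrences,
Vojta's conjecture, identifiability}

\begin{document}

\begin{abstract}
We prove the composition-independence conjecture of Kohn, Marchetti,
Massarenti and Mella over every finitely generated field of
characteristic zero, with a degree threshold linear in the number of
inputs. This order is optimal. Over arbitrary fields of characteristic
zero we prove the conjecture with a quadratic threshold, and obtain the
linear threshold for inputs of bounded degree. An uncertainty principle
at infinity shows that exceptional curves have large canonical degree.
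Uniformity in the input degree then follows from recent results on the
conjectures of Vojta and Lang. Consequently, deep networks with a general
polynomial activation are identifiable in degree linear in the width.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the degree a general polynomial \(\sigma\) needs in
order to make \(\sigma(p_1),\ldots,\sigma(p_k)\) linearly independent for
all pairwise distinct nonconstant polynomials \(p_i\). Kohn, Marchetti,
Massarenti and Mella conjectured that, over any field of characteristic
zero, there is a threshold depending only on \(k\) beyond which one
Zariski open set of \(\sigma\) serves inputs of every degree
\cite[Conjectures 1.2 and 3.1]{KMMM}. They settled the case \(k=2\), and
treated inputs of degree at most \(M\) with a threshold of order
\(k^2M\). Chang and Hendi \cite{CH} obtained the threshold
\((5k^2-9k+8)/2\), for an open set that still depends on \(M\).

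The model for the conjecture is also quadratic. By Newman and Slater
\cite{NS}, the \(r\)-th powers of \(k\) pairwise nonproportional
polynomials are independent when \(r>k(k-2)\). For powers this order is
necessary, by the classical identity
\[
 \sum_{\zeta^q=1}(1+\zeta t^r)^r
   =q\sum_{0\le l\le r/q}\binom r{ql}(t^{ql})^r
\]
with \(q\) near \(\sqrt r\). For general \(\sigma\) the evident
obstruction is only linear: \(\sigma(t+1),\ldots,\sigma(t+k)\) are
dependent when \(\deg\sigma\le k-2\). We show that the linear order is the
correct one.

\subsection*{Main results}
Let \(\calA_r\) be the affine space over \(\QQ\) of polynomials
\(\sigma=\sum_{j=0}^ra_jz^j\). For a field \(K\) of characteristic zero,
say that \(\sigma\in\calA_r(K)\) \emph{separates} a tuple
\(p_1,\ldots,p_k\) over \(K\) if
\(1,\sigma(p_1),\ldots,\sigma(p_k)\) are linearly independent over \(K\).
Here and below, a \emph{tuple} consists of pairwise distinct nonconstant
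polynomials in any number of variables. We assume \(k\ge2\).

\begin{Theorem}\label{thm:main}
Let \(r\ge2\cdot10^6k\), and let \(K\) be a finitely generated field of
characteristic zero. There is a nonempty Zariski open set
\(U\subset\calA_r\), defined over \(\QQ\), such that every
\(\sigma\in U(K)\) separates every \(k\)-tuple over \(K\).
\end{Theorem}

No bound is placed on the degrees of the inputs. To describe what happens
over fields such as \(\RR\) and \(\CC\), consider the following statement.
\begin{itemize}
\item[(V)] For every smooth complex projective variety \(X\), ample
divisor \(A\) and \(\varepsilon>0\), the maps \(f:\PP^1\to X\) with
\(\deg f^*K_X>\varepsilon\deg f^*A\) have images in a common proper
closed subset.
\end{itemize}

\begin{Theorem}\label{thm:all}
In each case below there is a nonempty Zariski open set
\(U\subset\calA_r\), defined over \(\QQ\), such that for every field
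\(K\) of characteristic zero, every \(\sigma\in U(K)\) separates the
indicated \(k\)-tuples over \(K\).
\begin{enumerate}
\item If \(r\ge2\cdot10^6k\) and \(M\) is fixed: all tuples of degree at
most \(M\).
\item If \(r\ge\frac52(k+1)(k+2)\): all tuples.
\item If \(r\ge2\cdot10^6k\) and \textup{(V)} holds: all tuples.
\end{enumerate}
\end{Theorem}

All these open sets meet the hyperplane \(a_0=0\), so the origin-passing
versions hold as well.

Theorem~\ref{thm:all}(1) uses only classical results.
Theorem~\ref{thm:main} and Theorem~\ref{thm:all}(2) use, respectively,
the following two statements from the recent preprint \cite{OAI}. The
first is Vojta's conjecture \cite[Conjecture 2.3]{Vojta} for the empty
divisor.

\begin{Theorem}[{\cite[Theorem A]{OAI}}]\label{thm:vojta}
Let \(X\) be a smooth projective variety over a number field \(K_0\), let
\(A\) be ample, and let \(\varepsilon>0\), \(e\ge1\). Outside a proper
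closed subset of \(X\), all algebraic points \(x\) with
\([K_0(x):K_0]\le e\) satisfy
\[
 h_{K_X}(x)\le\varepsilon h_A(x)+d(x)+O(1),
\]
where \(d(x)\) is the logarithmic discriminant of \(K_0(x)\).
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 14.1]{OAI}}]\label{thm:lang}
On a smooth complex projective variety of general type, the
positive-dimensional subvarieties that are not of general type lie in a
common proper closed subset.
\end{Theorem}

Statement (V) is the case of Vojta's conjecture over \(\CC(t)\) in which
the variety is constant and the divisor is empty. The function field
conjecture is the subject of the preprint \cite{Peng}. We have not checked
its scope or its proof, so we keep (V) as a hypothesis.

Here is the argument for the linear threshold. If the exceptional
\(\sigma\) are dense, their relations sweep out a variety \(X\) dominating
\(\calA_r\). The curves defined by the relations may be rigid, so there
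need not be a family to differentiate. Suppose, however, that one of them
has small canonical degree. Riemann-Roch then provides a large space
\(\calE\) of tangent fields along it, and many approximate syzygies. Each
field sends the syzygies into one small space. At \(t=\infty\) this forces
certain linear recurrence sequences to be sparse, and an uncertainty
principle gives
\[
 0<\dim\calE\le O(k/r)\dim\calE .
\]
The canonical degrees are therefore large, contrary to
Theorem~\ref{thm:vojta}.

Varying the equation is the method of Clemens, Ein and Voisin
\cite{Clemens,Ein,Voisin}, brought to this problem in \cite{CH}. Our proof
of Theorem~\ref{thm:all}(2) adapts the quadratic estimate of \cite{CH}.
Recurrences for leading coefficients appear in \cite[Lemma 2.2]{KMMM}.
Guo, Hou and Xie estimate the degree of a moving space of functionals
containing point evaluation \cite{GHX1}. In \cite{GHX2}, following Xie and
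Zhao \cite{XZ} and using \cite{OAI}, they pass from very general to general
surfaces. Lemma~\ref{lem:syzygy} is a form of the classical fact that the
derivative of a family of maps of constant rank sends the kernel into the
image. Lemma~\ref{lem:uncertainty} extends the consecutive-zeros argument
of Donoho and Stark \cite{DS} to multiple roots.

\subsection*{Application to identifiability of PNNs}
Consider a network
\(\alpha_L\circ\sigma\circ\cdots\circ\sigma\circ\alpha_1\), where
\(L\ge2\), the maps \(\alpha_i:\RR^{d_{i-1}}\to\RR^{d_i}\) are affine, and
\(\sigma\) acts on each coordinate. Call its parameters \emph{reduced} if
every hidden neuron has nonzero incoming and outgoing weight vectors, and
no two neurons in a hidden layer share both incoming weights and bias.

\begin{Theorem}\label{thm:network}
Suppose that the hidden widths are at most \(w\), and let
\(r\ge4\cdot10^6w\). For \(\sigma\) in a nonempty Zariski open subset of
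\(\calA_r(\RR)\), reduced parameters are determined by the network function,
among all parameters of the same architecture, up to permutations of the
hidden neurons.
\end{Theorem}

This theorem does not depend on \cite{OAI}. Linear growth is necessary: a
network of widths \((1,w,1)\) has \(3w+1\) parameters, while its function
has only \(r+1\) coefficients.

\section{Dense Sets of Relations}

\begin{Definition}
A \emph{relation of length \(s\)} over \(K\) consists of
\(\sigma\in\calA_r(K)\), scalars \(\lambda_1,\ldots,\lambda_s\in K^\times\),
and pairwise distinct \(p_1,\ldots,p_s\in K[t]\), not all constant, with
\(\sum_i\lambda_i\sigma(p_i)=0\). We put \(D_i=\max(\deg p_i,0)\) and call
\(\max_iD_i\) the \emph{degree} of the relation.
\end{Definition}

In Sections 2--5 we are given a set of relations of length \(s\) over
\(\Qb\) whose polynomials \(\sigma\) are Zariski dense in \(\calA_r\).
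Since \(\Qb\) is countable, we can choose from it a sequence for which each
proper closed subset of \(\calA_r\) contains only finitely many of the
\(\sigma\). Replace \(t\) by \(t^8\), and order the inputs so that
\(D_1\ge\cdots\ge D_s\). Fix a nonprincipal ultrafilter on the sequence.
The words \emph{almost all} refer to this ultrafilter.

For \(l\le s\), each relation gives a curve
\[
 t\longmapsto\bigl(\sigma,\lambda_1,p_1(t),\ldots,\lambda_l,p_l(t)\bigr)
   \in\calA_r\times\mathbb A^{2l}.
\]
Write \(a_j,\lambda_i,x_i\) for the coordinates. The polynomials vanishing
on almost all of these curves form a prime ideal, because \(\Qb[t]\) is a
domain. Let \(V_l\) be its variety and \(F_l\) its function field. Then
\(F_1\subset\cdots\subset F_s\), and \(V_l\) dominates \(\calA_r\). Almost
all of the curves lie in \(V_l\) and are not contained in any prescribed
proper closed subset of it.

From the list \(\lambda_1,x_1,\ldots,\lambda_s,x_s\in F_s\), keep the terms
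that are transcendental over the field generated by their predecessors.
Call them \(w_1,w_2,\ldots\), and let \(n_l\) be the number kept from the
first \(l\) pairs. Since \(p_1\) is nonconstant, \(1\le n_l\le2s\). If
\(w_\iota\) is \(\lambda_i\) or \(x_i\), put \(D(\iota)=D_i\).

We next choose a scale for each relation. Let \(l_0\) maximize
\(n_lD_l^2\), and put
\[
 n=n_{l_0},\qquad u=D_{l_0}/8,\qquad
 \ell=\max\{i:D_i\ge u\},\qquad N=n_\ell .
\]
Thus \(u\) is a positive integer. The indices \(l_0\) and \(\ell\) are the
same for almost all relations.

\begin{Lemma}\label{lem:scale}
We have
\[
 N\le64n,\qquad\sum_{\iota\le N}D(\iota)\le128nu,\qquad
 D_1\le12\sqrt s\,u.
\]
At least \(3n/4\) indices \(\iota\le N\) satisfy \(8u\le D(\iota)\le16u\).
\end{Lemma}

\begin{proof}
Maximality gives \(n_lD_l^2\le64nu^2\) for all \(l\). The cases \(l=\ell\)
and \(l=1\) give the first and third bounds. It also follows that
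\(D(\iota)\le8u\sqrt{n/\iota}\), whose sum over \(\iota\le N\) is at most
\(16u\sqrt{nN}\le128nu\). Finally, \(D(\iota)\ge8u\) for \(\iota\le n\),
and \(D(\iota)\le16u\) for \(\iota\ge n/4\).
\end{proof}

Let \(P\) be the vector space of polynomials in \(z\) of degree at most
\(r\). For \(g\in P\otimes F_\ell\), put
\[
 \varphi(g)=\sum_{i\le\ell}\lambda_ig(x_i),
 \qquad\text{and let}\qquad
 \rho=\varphi\Bigl(\sum_ja_jz^j\Bigr)\in F_\ell .
\]
On the curve of a relation, \(\rho=-\sum_{i>\ell}\lambda_i\sigma(p_i)\) is
a polynomial of degree at most \(ru\).

For a derivation \(\delta\), write \(\delta\sigma=\sum_j\delta a_j\,z^j\).
The derivations of \(F_\ell\) over \(\Qb\) that kill all \(\lambda_i\) and
\(x_i\) form a space of dimension \(\dim V_\ell-N\). The map
\[
 \delta\longmapsto(\delta\sigma,\delta\rho)
   =(\delta\sigma,\varphi(\delta\sigma))
\]
identifies this space with a subspace
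\(\Gamma\subset(P\otimes F_\ell)\oplus F_\ell\).

Choose a smooth projective model \(X\) of \(V_\ell\) on which each of
\(a_j,\lambda_i,x_i,\rho\) is a morphism to \(\PP^1\). Let \(\Pi\) be the
polar divisor of \(\rho\), and put
\[
 \calM_c=(P\otimes\OO_X)\oplus\OO_X(c\Pi).
\]
After resolving a rational section of a Grassmann bundle, we may assume
that \(\Gamma\) is the generic fiber of a subbundle
\(\calG\subset\calM_2\). Choose a dense open \(X^\circ\subset X\),
identified with an open subset of \(V_\ell\), on which:
\begin{itemize}
\item[(i)] \(dw_1,\ldots,dw_N\) are linearly independent at every point;
\item[(ii)] \(d\lambda_i\) and \(dx_i\) lie in the span of
\(dw_1,\ldots,dw_{n_i}\), for \(i\le\ell\);
\item[(iii)] \(\delta\mapsto(\delta\sigma,\delta\rho)\) maps the common
kernel of \(dw_1,\ldots,dw_N\) isomorphically onto \(\calG\).
\end{itemize}
Almost every curve meets \(X^\circ\), and hence defines a nonconstant
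morphism \(f:\PP^1\to X\).

\begin{Lemma}\label{lem:ample}
For an ample divisor \(A\) on \(X\), there is a constant \(c_A\) such that
\(\deg f^*A\le c_Au\) for almost all \(f\).
\end{Lemma}

\begin{proof}
The coordinates map \(X\) birationally onto a subvariety of a product of
projective lines. The sum \(H\) of their polar divisors is therefore big,
and \(bH-A\) is linearly equivalent to an effective divisor for some
\(b\). Almost no curve lies in that divisor. Hence
\(\deg f^*A\le b\deg f^*H\le bsD_1\), and Lemma~\ref{lem:scale} applies.
\end{proof}

\section{Tangent Fields and Syzygies}

Fix one of the curves \(f\), and assume in this section that
\begin{equation}\label{eq:small}
 \deg f^*K_X\le u .
\end{equation}
Put \(T=f^*T_X\) and \(m=700u\). All twists on \(\PP^1\) are by multiples
of the point \(\infty\). For a coherent sheaf \(\mathscr F\) on \(\PP^1\),
Riemann-Roch reads
\[
 h^0(\mathscr F(c))-h^1(\mathscr F(c))
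   =\deg\mathscr F+(c+1)\rank\mathscr F .
\]

If \(w:X\to\PP^1\) is a morphism, the poles of \(dw\) are bounded by twice
the polar divisor of \(w\). For \(\delta\in\HH^0(T(c))\), it follows that
\(\delta a_j\) and \(\delta\lambda_i\) are polynomials of degree at most
\(c\), and that \(\delta x_i\) is a polynomial of degree at most
\(c+2D_i\). We associate with \(\delta\) the functional
\begin{equation}\label{eq:psi}
 \psi_\delta(g)=\sum_{i\le\ell}
   \bigl(\delta\lambda_i\cdot g(p_i)+\lambda_i\,\delta x_i\cdot g'(p_i)\bigr),
 \qquad g\in\Qb[t][z],
\end{equation}
where \(g'=\partial g/\partial z\). It is the derivative of \(\varphi\) in
the direction \(\delta\).

Let \(\calK\) be the kernel of
\begin{equation}\label{eq:kernel}
 T\longrightarrow\bigoplus_{\iota\le N}\OO(2D(\iota)),
 \qquad\delta\longmapsto(\delta w_\iota)_\iota .
\end{equation}
This map is generically surjective by (i). Since \(X\) dominates
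\(\calA_r\), we have \(\dim X\ge r+1\). Together with \eqref{eq:small} and
Lemma~\ref{lem:scale}, this gives
\begin{equation}\label{eq:K}
 \rank\calK=\dim X-N\ge r+1-N,\qquad \deg\calK\ge-257nu .
\end{equation}
By (iii), the map \(\delta\mapsto\delta\sigma\) embeds \(\calK\) in
\(P\otimes\OO\). The map \(\delta\mapsto(\delta\sigma,\delta\rho)\) embeds
it in \(f^*\calM_2\). The image lies in the subbundle \(f^*\calG\), since it
does so generically, and it has the same rank as \(f^*\calG\).

\begin{Lemma}\label{lem:fields}
There is a subspace \(\calE\subset\HH^0(T(m))\) of dimension at least
\(268nu\) with the following properties. For \(\delta\in\calE\), all
\(\delta\lambda_i\) and \(\delta x_i\) have degree at most \(732u\). If
\(\delta\ne0\), then \((\delta\lambda_i,\delta x_i)\ne0\) for some \(i\)
with \(D_i\ge8u\).
\end{Lemma}

\begin{proof}
Twist \eqref{eq:kernel} by \(m\) and take global sections. Since \(\calK\)
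embeds in a trivial bundle, the kernel has dimension at most
\((m+1)\rank\calK\). By Riemann-Roch, the image has dimension at least
\(N(m+1)-u\). Its codimension in the target is therefore at most
\[
 u+2\sum_{\iota\le N}D(\iota)\le257nu .
\]

The vectors in the target that are supported on the indices with
\(8u\le D(\iota)\le16u\) form a space of dimension at least
\((3n/4)m=525nu\). Choose \(\calE\) mapping isomorphically onto the
intersection of this space with the image. Then \(\dim\calE\ge268nu\), and
the last assertion holds. By (ii), a field in \(\calE\) kills \(\lambda_i\)
and \(x_i\) whenever \(D_i>16u\). For the other inputs,
\(m+2D_i\le732u\).
\end{proof}

\begin{Lemma}\label{lem:syzygy}
There are a subspace \(G\subset P\otimes\Qb[t]_{<u}\) and a finite set of
integers \(I\), with
\[
 \codim G+|I|\le46000\,nu,
\]
such that for all \(\delta\in\HH^0(T(m))\) and \(g\in G\), either
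\(\deg\psi_\delta(g)\in I\) or \(\deg\psi_\delta(g)<(3r+701)u\).
\end{Lemma}

\begin{proof}
Let \(G\) be the image of \(\HH^0(\calK(u-1))\) under
\(\delta\mapsto\delta\sigma\). By \eqref{eq:K} and Riemann-Roch,
\[
 \codim G\le Nu+257nu\le321nu .
\]

A local section \((g,v)\) of \(\calG\) is a vector of rational functions on
\(X\). Its derivative along a regular vector field is a section of
\(\calM_3\). By the Leibniz rule, differentiation defines an
\(\OO_X\)-linear map
\[
 \mathrm{II}:T_X\otimes\calG\longrightarrow\calM_3/\calG .
\]
On \(X^\circ\), the functional \(\chi(g,v)=\varphi(g)-v\) vanishes on
\(\calG\). Differentiating this identity gives
\begin{equation}\label{eq:second}
 (\delta\varphi)(g)=-\chi\bigl(\mathrm{II}(\delta\otimes(g,v))\bigr).
\end{equation}

Put \(\calQ=f^*(\calM_3/\calG)=f^*\calM_3/f^*\calG\). At the generic point
of \(\PP^1\), the functional \(\chi\) maps \(\calQ\) to \(\Qb(t)\). Let
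\[
 Y=\chi\bigl(\HH^0(\calQ(m+u-1))\bigr)\subset\Qb(t).
\]
Every \(g\in G\) is the first component of a section of
\(f^*\calG(u-1)\). Pulling back \eqref{eq:second} therefore shows that
\(\psi_\delta(g)\in Y\).

Write \(f^*\Pi=p\cdot\infty\), where \(0\le p\le ru\). By \eqref{eq:K}, the
sheaf \(\calQ\) has rank at most \(N+1\) and degree at most \(3p+257nu\).
It is a quotient of the globally generated bundle \(f^*\calM_3\), so its
nonnegative twists have no \(\HH^1\). Hence
\[
 \dim Y\le3p+257nu+(N+1)(m+u).
\]
The last summand of \(f^*\calM_3\) shows that \(Y\) contains every
polynomial of degree less than \(3p+m+u\). Let \(I\) be the set of the
remaining degrees of nonzero polynomials in \(Y\). Polynomials of distinct
degrees are independent, so
\[
 |I|\le257nu+N(m+u)\le45121\,nu .
\]
Since \(3p+m+u\le(3r+701)u\), the lemma follows.
\end{proof}

\section{Sparse Recurrences at Infinity}

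We now show that the two preceding lemmas are incompatible when \(r/s\) is
large. The starting point is that a sequence satisfying a linear recurrence
of order \(M\) with nonzero roots is zero if \(M\) consecutive terms
vanish.

\begin{Lemma}\label{lem:uncertainty}
Let \(y_1,\ldots,y_R\in\Qb^\times\) be distinct. Let \(\Psi_l\) be a space
of sequences \(j\mapsto Q(j)y_l^j\), with \(Q\) a polynomial of degree less
than \(m_l\), where \(\sum_lm_l\le M\). Put \(\Psi=\bigoplus_l\Psi_l\). Let
\(J\) be a set of \(2M\) consecutive nonnegative integers, and let
\(A\subset J\). Then the subspace \(\Psi^A\subset\Psi\) of sequences
vanishing on \(J\setminus A\) satisfies
\[
 \dim\Psi^A\le\frac{|A|}M\dim\Psi .
\]
\end{Lemma}

\begin{proof}
Order the summands so that \(\mu_l=\dim\Psi_l\) is nonincreasing, and put
\(\mu_{R+1}=0\). Call \(l\) a pivot if some element of \(\Psi^A\) has its
last nonzero component in \(\Psi_l\). Then \(\dim\Psi^A\) is at most the sum
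of the \(\mu_l\) over the pivots.

Let \(\pi_l\) be the number of pivots among \(1,\ldots,l\), and put
\(L=\lceil M/l\rceil\). Choose one element of \(\Psi^A\) for each of these
pivots, and multiply it termwise by \(1,j,\ldots,j^{L-1}\). Comparing last
nonzero components shows that the resulting \(\pi_lL\) sequences are
independent. They satisfy a common recurrence with roots
\(y_1,\ldots,y_l\), of order at most \(M+l(L-1)\le2M\). Their restrictions
to \(J\) are therefore independent. These restrictions are supported on
\(A\), so \(\pi_l\le|A|/L\le|A|\,l/M\). Summation by parts now gives
\[
 \dim\Psi^A\le\sum_l\pi_l(\mu_l-\mu_{l+1})
   \le\frac{|A|}M\sum_l\mu_l .\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:count}
Let \(p_1,\ldots,p_\ell\in\Qb[t]\) be pairwise distinct, of degrees at
least \(u\ge1\). Let \(\Theta\) be the space of vectors
\((\alpha_i,\beta_i)_{i\le\ell}\) of polynomials of degree at most \(B\),
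regarded as functionals
\[
 \psi(g)=\sum_i\bigl(\alpha_ig(p_i)+\beta_ig'(p_i)\bigr).
\]
Let \(\calE\subset\Theta\) and \(G\subset P\otimes\Qb[t]_{<u}\) be
subspaces, and let \(I\) be a set of integers with
\(\codim G+|I|\le au\). Assume that:
\begin{enumerate}
\item every nonzero \(\psi\in\calE\) has \((\alpha_i,\beta_i)\ne0\) for
some \(i\) with \(\deg p_i\ge8u\);
\item for \(\psi\in\calE\) and \(g\in G\), either \(\deg\psi(g)\in I\) or
\(\deg\psi(g)<(4r-16\ell)u\).
\end{enumerate}
Then
\[
 (r/2-8\ell)\dim\calE\le4a\ell(B+1).
\]
\end{Proposition}

\begin{proof}
We may assume that \(r>16\ell\).

\emph{Step 1: levels.}
For each degree \(d\) occurring among the inputs, let \(\ell_d\) be the
number of inputs of that degree. Write \(\Theta=\bigoplus_d\Theta_d\) and
\(\psi=\sum_d\psi_d\) accordingly. Define the level
\[
 b_d(\psi)=\max_{j\ge0}\bigl(\deg\psi_d(z^j)-jd\bigr)\le B,
\]
with \(\deg0=-\infty\). We claim that
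\begin{equation}\label{eq:depth}
 b_d(\psi)\ge-2\ell d\qquad\text{if }\psi_d\ne0 .
\end{equation}
Choose an input \(p_i\) of degree \(d\) with \((\alpha_i,\beta_i)\ne0\).
Let \(h\) be the product of \((z-p_l)^2\) over the other inputs of degree
\(d\), multiplied by \(z-p_i\) if \(\beta_i\ne0\). Then \(\psi_d(h)\) is a
nonzero polynomial. The coefficient of \(z^j\) in \(h\) has degree at most
\((2\ell-j)d\). Hence \(0\le\deg\psi_d(h)\le b_d(\psi)+2\ell d\), as
claimed.

\emph{Step 2: leading sequences.}
If \(b_d(\psi)\le b\), the \emph{leading sequence} of \(\psi_d\) at level
\(b\) sends \(j\) to the coefficient of \(t^{jd+b}\) in \(\psi_d(z^j)\). Let
\(\Psi_{d,b}\) be the space of these sequences as \(\psi_d\) ranges over the
elements of \(\Theta_d\) of level at most \(b\). These spaces are the graded
pieces of the filtration by level. Therefore
\begin{equation}\label{eq:total}
 \sum_{d,b}\dim\Psi_{d,b}=\dim\Theta=2\ell(B+1).
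\end{equation}

Group the inputs of degree \(d\) by their leading coefficient \(y\), and
let \(\ell_{d,y}\) be the size of a group. The component of \(\psi_d\)
belonging to this group kills \(z^j\prod(z-p_i)^2\), where the product runs
over the group. Taking leading coefficients in \(t\), we find that its
leading sequence satisfies the recurrence with characteristic polynomial
\((z-y)^{2\ell_{d,y}}\). Sequences belonging to different \(y\) cannot
cancel. The level of \(\psi_d\) is thus the largest level of its
components. Each component lies in \(\Theta_d\), so \(\Psi_{d,b}\) is the
direct sum of the spaces obtained from the separate groups.
Lemma~\ref{lem:uncertainty} therefore applies to \(\Psi_{d,b}\), with
\(M=2\ell_d\).

\emph{Step 3: sparseness.}
Order the monomials \(z^jt^\nu\) lexicographically, first by \(j\) and then
by \(\nu\). Among those with \(j\le r\) and \(\nu<u\), exactly \(\codim G\)
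are not leading monomials of elements of \(G\). Call these \emph{missing}.
Let \(A_{d,b}\) be the set of \(j\in\{0,\ldots,r\}\) such that, for each
\(0\le\nu<u\), either \(z^jt^\nu\) is missing or \(jd+b+\nu\in I\). Since
\(d\ge u\), distinct pairs \((j,\nu)\) give distinct integers
\(jd+b+\nu\). Counting the pairs gives
\begin{equation}\label{eq:sparse}
 |A_{d,b}|\le a .
\end{equation}

For nonzero \(\psi\in\calE\) and real \(\xi\), put
\[
 \omega_\psi(\xi)=\max_d\bigl(\xi d+b_d(\psi)\bigr).
\]
Say that \(d\) \emph{leads} \(\psi\) at \(\xi\) if it is the only degree
attaining the maximum. By (1) and \eqref{eq:depth},
\(\omega_\psi(\xi)\ge(4r-16\ell)u\) for \(\xi\ge r/2\).

Suppose that \(d\) leads \(\psi\) at an integer \(j\in[r/2,r]\), and put
\(b=b_d(\psi)\). We claim that the leading sequence of \(\psi_d\) at level
\(b\) vanishes at \(j\) unless \(j\in A_{d,b}\). If it does not vanish, then
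\(\deg\psi(z^j)=jd+b\). All inputs have degree at least \(u\), so for
\(j'<j\) we have
\[
 \deg\psi(z^{j'})\le\omega_\psi(j')\le jd+b-u .
\]
Any \(g\in G\) with leading monomial \(z^jt^\nu\) then satisfies
\(\deg\psi(g)=jd+b+\nu\). By (2), this integer belongs to \(I\). Hence
\(j\in A_{d,b}\).

\emph{Step 4: averaging.}
For irrational \(\xi\), the sets \(\{\psi:\omega_\psi(\xi)\le c\}\), with
zero included, form a flag of subspaces of \(\calE\). Each nonzero \(\psi\)
has a leading degree at \(\xi\), and both that degree and its level are
determined by the number \(\omega_\psi(\xi)\). Let \(N_{\ge d}(\xi)\) count
the members of a basis adapted to the flag whose leading degree is at least
\(d\), and define \(N_{>d}(\xi)\) similarly. These numbers do not depend on
the basis.

Any two flags have a common adapted basis, and the leading degree of a fixed
\(\psi\) is nondecreasing in \(\xi\). Hence \(N_{\ge d}\) and \(N_{>d}\) are
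nondecreasing.

Fix \(d\) and an irrational \(\xi\in[r/2,r-4\ell]\), and put
\(\xi'=\xi+4\ell_d\). In a basis adapted to the flags at \(\xi\) and
\(\xi'\), at least \(N_{\ge d}(\xi)-N_{>d}(\xi')\) members are led by \(d\)
at both points. They are then led by \(d\) throughout \([\xi,\xi']\). Those
with a given level \(b_d=b\) have independent leading sequences in
\(\Psi_{d,b}\), because the basis is adapted at \(\xi\). By Step 3, these
sequences vanish at the integers of \((\xi,\xi')\) outside \(A_{d,b}\). The
interval contains \(4\ell_d\) integers, so Lemma~\ref{lem:uncertainty}
gives
\[
 N_{\ge d}(\xi)-N_{>d}(\xi+4\ell_d)
 \le\sum_b\frac{|A_{d,b}\cap(\xi,\xi+4\ell_d)|}{2\ell_d}\dim\Psi_{d,b}.
\]

Integrate over \(r/2\le\xi\le r-4\ell\). By \eqref{eq:sparse}, the right
side contributes at most \(2a\sum_b\dim\Psi_{d,b}\). On the left, replacing
\(N_{>d}(\xi+4\ell_d)\) by \(N_{>d}(\xi)\) changes the integral by at most
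\(4\ell_d\dim\calE\). Now sum over \(d\). Since
\(\sum_d(N_{\ge d}-N_{>d})=\dim\calE\), equation \eqref{eq:total} yields
\[
 (r/2-4\ell)\dim\calE-4\ell\dim\calE\le4a\ell(B+1).\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:canonical}
Let \(r\ge1.1\cdot10^6s\), and let \(A\) be ample on \(X\). There is
\(\varepsilon>0\) such that almost all of the curves \(f\) satisfy
\[
 \deg f^*K_X>u\ge\varepsilon\deg f^*A .
\]
\end{Proposition}

\begin{proof}
The second inequality is Lemma~\ref{lem:ample}. Suppose that the first
fails for a curve \(f\) meeting \(X^\circ\), so that \eqref{eq:small}
holds. The \(\lambda_i\) are nonzero constants on this curve. Thus
\eqref{eq:psi} embeds the space \(\calE\) of Lemma~\ref{lem:fields} in
\(\Theta\), with \(B=732u\). Since \(3r+701\le4r-16\ell\),
Lemma~\ref{lem:syzygy} supplies the remaining hypotheses of
Proposition~\ref{prop:count}, with \(a=46000n\). We obtain
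\[
 268\,nu\,(r/2-8s)\le4\cdot46000\cdot733\,nus .
\]
This gives \(r<1.01\cdot10^6s\), a contradiction.
\end{proof}

\section{Curves of Arbitrary Genus}

For Theorem~\ref{thm:all}(2) we need an estimate on curves that are not
polynomial. In this section we construct \(X\) with \(\ell=s\), so that
\(\rho=0\), and we extend scalars to \(\CC\). We may assume that
\([1:x_1:\cdots:x_s]\) is a morphism on \(X\). Let \(H\) be the pullback of
the hyperplane at infinity, and let \(\pi\) be the morphism to a product of
projective lines given by the \(a_j\) and \(\lambda_i\). Shrink
\(X^\circ\) so that the \(\lambda_i\) and the differences \(x_i-x_l\) have
no zeros on it.

\begin{Lemma}\label{lem:genus}
Let \(r\ge\frac52s(s+1)\). Let \(f:C\to X\) be a map from a smooth
projective curve that meets \(X^\circ\) and is contracted by \(\pi\). Then
\(\deg f^*K_X\ge\deg f^*H\).
\end{Lemma}

\begin{proof}
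Put \(D=\deg f^*H\) and \(S_j=\varphi(z^j)\in\CC(C)\). By the Vandermonde
determinant, \(S_\nu\ne0\) for some \(\nu<s\). The subbundle
\(\calN=\ker\varphi\subset P\otimes\OO_C\) has degree \(-h\), where
\[
 h=\sum_{v\in C}\max_j(-\ord_vS_j).
\]

We first bound \(h\). The points outside \(f^*H\) contribute at least
\(-(s-1)D\), since \(S_\nu\) is regular there and has at most \((s-1)D\)
zeros. Let \(v\) have multiplicity \(H_v>0\) in \(f^*H\), and choose \(i\)
with \(\ord_vx_i=-H_v\). Evaluating \(\varphi\) on
\(z^{r-s+1}\prod_{l\ne i}(z-x_l)\) gives
\[
 \max_j(-\ord_vS_j)\ge(r-s+1)H_v
   -\sum_{l\ne i}\bigl(\ord_v(x_i-x_l)+H_v\bigr).
\]
For a fixed pair \(\{i,l\}\), the numbers \(\ord_v(x_i-x_l)+H_v\) are
nonnegative and sum to \(D\) over \(C\). Therefore
\[
 h\ge\Bigl(r-2s+2-\binom s2\Bigr)D .
\]

Let \(\calK\subset f^*T_X\) be the common kernel of \(dw_1,\ldots,dw_N\).
The \(dx_i\) have poles bounded by \(2H\), and the \(d\lambda_i\) are
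regular along \(C\). Hence
\[
 \deg f^*K_X\ge-\deg\calK-2sD .
\]
Since \(\rho=0\), the map \(\delta\mapsto\delta\sigma\) embeds \(\calK\) in
\(\calN\), with corank at most \(2s-1\). As in \cite[Lemma 4.1]{CH}, the
bundle \(\calN(sf^*H)\) is generically generated by the sections
\[
 z^j\prod_i(z-x_i)\quad(0\le j\le r-s),\qquad
 S_\nu z^j-S_jz^\nu\quad(0\le j<s).
\]
The quotient \(\calN/\calK\) thus has degree at least \(-(2s-1)sD\).
Combining these bounds gives
\[
 \deg f^*K_X\ge h-(2s^2+s)D
   \ge\Bigl(r-\frac{5s^2+5s-4}2\Bigr)D\ge D .\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:generaltype}
If \(r\ge\frac52s(s+1)\), then some finite cover of \(X\) is a smooth
variety of general type on which rational curves are Zariski dense.
\end{Proposition}

\begin{proof}
Let \(X_0\) be a component of a general fiber of \(\pi\). Then
\(K_{X_0}=K_X|_{X_0}\), and \(H|_{X_0}\) is big. By Lemma~\ref{lem:genus},
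\(K_{X_0}-H\) has nonnegative degree on every covering family of curves in
\(X_0\). Such a divisor is pseudoeffective \cite[Theorem 0.2]{BDPP}, so
\(K_{X_0}\) is big. It follows that \(K_X+c\,\pi^*\OO(1,\ldots,1)\) is big
for large \(c\).

For each nonconstant function among the \(a_j\) and \(\lambda_i\), pull back
to \(X\) a double cover of \(\PP^1\) branched at \(2c\) general points. Let
\(X'\) be a component of the fiber product of these covers. It is smooth by
Bertini's theorem. Its canonical divisor is the pullback of
\(K_X+c\,\pi^*\OO(1,\ldots,1)\), and hence is big. The rational curves of
Section 2 are contracted by \(\pi\), so they lift to \(X'\). Their lifts are
Zariski dense.
\end{proof}

\section{Proof of the Theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:all}]
Consider the relations over \(\Qb\) of length at most \(k+1\) in one of the
following classes:
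\begin{itemize}
\item[(a)] those of degree at most \(M\), for Theorem~\ref{thm:all}(1);
\item[(b)] those defined over a number field of degree at most \(e\), for
Theorem~\ref{thm:main};
\item[(c)] all of them, for Theorem~\ref{thm:all}(2) and (3).
\end{itemize}
In (b), we take \(e\) to be the degree of \(K\) over a purely
transcendental subfield \(\QQ(y_1,\ldots,y_q)\) over which it is finite.
Let \(Z\subset\calA_r\) be the Zariski closure of the polynomials
\(\sigma\) occurring in the class.

We first show that \(Z\ne\calA_r\). Otherwise the relations of one length
\(s\le k+1\) already give a dense set, and the preceding sections apply.
Under the hypothesis of Theorem~\ref{thm:all}(2),
Proposition~\ref{prop:generaltype} contradicts Theorem~\ref{thm:lang}. In
the other cases \(r\ge2\cdot10^6k\ge1.1\cdot10^6s\).
Proposition~\ref{prop:canonical} then gives a Zariski dense set of curves
\(f:\PP^1\to X\) with
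\begin{equation}\label{eq:violation}
 \deg f^*K_X>u\ge\varepsilon\deg f^*A>0 .
\end{equation}
This contradicts (V), which settles case (c).

In case (a), \(u\) is bounded, so the maps satisfying \eqref{eq:violation}
belong to a scheme of finite type parametrizing maps of positive canonical
degree. Its evaluation map to \(X\) is dominant. By generic smoothness,
\(f^*T_X\) is generically generated by global sections for some map in this
scheme. Then \(\deg f^*K_X\le0\), a contradiction.

In case (b), choose a number field \(K_0\) over which \(X\), \(A\) and the
birational map to \(V_\ell\) are defined. Each \(f\) is defined over an
extension of \(K_0\) of degree at most \(e\). Choose \(f\) satisfying
\eqref{eq:violation} whose image is not contained in the exceptional set of
Theorem~\ref{thm:vojta}. The points \(f(t)\), for large integers \(t\),
avoid that set and have bounded logarithmic discriminant. Moreover,
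\[
 h_{K_X}(f(t))=\deg f^*K_X\cdot\log t+O(1),\qquad
 h_A(f(t))=\deg f^*A\cdot\log t+O(1).
\]
Letting \(t\to\infty\) gives \(\deg f^*K_X\le\varepsilon\deg f^*A\), again a
contradiction.

Each class is Galois stable, so \(U=\calA_r\setminus Z\) is a nonempty open
set defined over \(\QQ\). It does not contain the zero polynomial. Suppose
that \(\sigma\in U(K)\) fails to separate one of the tuples in the
statement. Restriction to a general line keeps the inputs distinct and
nonconstant, as in \cite[\S2.1]{KMMM}. Delete the terms with zero
coefficient. A nonzero constant term is a multiple of \(\sigma(c)\) for a
suitable \(c\in\QQ\), and we add \(c\) as an input. We obtain a relation of
length at most \(k+1\) over \(K\).

Choose \(\Phi\in\QQ[a_0,\ldots,a_r]\) vanishing on \(Z\) with
\(\Phi(\sigma)\ne0\). Let \(R\subset K\) be the \(\QQ\)-algebra generated by
the coefficients of the relation and by the inverses of the following
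elements: \(\Phi(\sigma)\), the \(\lambda_i\), a nonzero coefficient of each
\(p_i-p_l\), and the leading coefficient of a nonconstant input. Any
homomorphism \(R\to\Qb\) gives a relation of no larger degree whose
polynomial lies outside \(Z\). Such a homomorphism exists by the
Nullstellensatz, which contradicts the definition of \(Z\) in cases (a) and
(c). In case (b), \(R\) lies in a subring of \(K\) that is free of rank
\(e\) over \(\QQ[y_1,\ldots,y_q][1/h]\), for some nonzero polynomial \(h\).
Specializing the \(y_i\) to a rational point with \(h\ne0\) maps \(R\) into
a number field of degree at most \(e\). This gives the same contradiction.

Finally, we use the translation argument of \cite[\S5]{CH}. Each class is
stable under \((\sigma(z),p_i)\mapsto(\sigma(z+c),p_i-c)\) for
\(c\in\QQ\). Hence \(Z\) and \(U\) are invariant under all translations.
Translating a nonconstant member of \(U\) by one of its roots gives a point
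of \(U\) with \(a_0=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
We follow the deduction in \cite[Corollary 4.1]{KMMM}. Take the open set of
Theorem~\ref{thm:all}(1) with \(k=2w\) and \(M=r^{L-2}\). Its members also
separate shorter tuples, since these extend to \(k\)-tuples. Let
\(p^{(i)}\) be the vector of outputs of \(\alpha_i\) for the reduced
parameters. For \(i<L\), its entries have degree at most \(M\). They are
nonconstant and pairwise distinct, by reducedness and induction on \(i\).

Let \(q^{(i)}\) be the corresponding vectors for other parameters with the
same function, so that \(p^{(L)}=q^{(L)}\). Suppose that
\(p^{(i+1)}=q^{(i+1)}\) for some \(i\ge1\). Each coordinate of this equality
is a linear relation among \(1\) and the compositions of \(\sigma\) with the
entries of \(p^{(i)}\) and \(q^{(i)}\). At most \(2w\) distinct nonconstant
inputs occur. Every neuron of the reduced network has a nonzero outgoing
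weight, so each entry of \(p^{(i)}\) must occur in \(q^{(i)}\). The two
vectors have the same length, and hence differ by a permutation. After
applying it, we have \(p^{(i)}=q^{(i)}\), and independence shows that the
two maps \(\alpha_{i+1}\) agree. Descending to \(i=1\) proves the theorem.
\end{proof}

\begin{Remark}
Three limitations remain. Over \(\RR\) and \(\CC\), the linear threshold
with a single open set is proved here only under (V), because the
exceptional set in Theorem~\ref{thm:vojta} may depend on \(e\).
Proposition~\ref{prop:count} uses that the inputs have a single pole, so it
gives no linear threshold for the rational inputs of
\cite[Theorem 1.3]{CH}. Finally, the constant \(2\cdot10^6\) has not been
optimized, and the quadratic threshold is the smaller one until \(k\) is
about \(8\cdot10^5\).
\end{Remark}

\end{document}
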